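# The categorified Dwyer–Kan correspondence: universal properties, general coefficients and symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the duplex 2-category is obtained from the simplex 2-category by freely adjoining adjoints to the last face maps. No stability is assumed. We deduce the categorified Dold–Kan, duplicial and paracyclic correspondences, as equivalences of (∞,2)-categories, with coefficients in any locally stable (∞,2)-category having two kinds of finite limits. Applying this to a universal example, we show that the connected symmetry group of spherical complexes is an infinite torus, in which the paracyclic circle has weights 1, 2, 3, …. We also obtain real, dihedral and quaternionic correspondences.

## 1. Introduction

"Category" means ∞-category and "2-category" means (∞,2)-category. All diagrams are homotopy coherent. We write Cat for the 2-category of categories, and St for that of stable categories and exact functors.

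### 1.1 Notation

The 2-category $\Lambda_\infty$ has objects $n\ge0$. Its hom-category $\Lambda_\infty(m,n)$ is the poset of monotone maps $f:\mathbb Z\to\mathbb Z$ with $f(a+m+1)=f(a)+n+1$. We write $f$ as the tuple $(f(0),\dots,f(m))$. The condition $f(0)\ge0$ defines $\Xi\subset\Lambda_\infty$, and the further condition $f(m)\le n$ defines $\Delta\subset\Xi$.

A *2-simplicial*, *2-duplicial* or *2-paracyclic* object is a functor $X$ out of $\Delta^{op}$, $\Xi^{op}$ or $\Lambda_\infty^{op}$. Only 1-morphisms are reversed, so $f\le g$ gives $f^*\to g^*$. For a 2-duplicial object, define on $X_n$
$$T=T_n=t^*\ \text{ with } t=(1,\dots,n+1),\qquad M=T^{n+1},\qquad r=(0,1,\dots,n+1)^*:X_n\to X_{n+1}.$$
The *monodromy* $M$ is an endomorphism of $X$. Between $X_{n+1}$ and $X_n$ there are adjunctions
$$d_0\dashv s_0\dashv d_1\dashv\dots\dashv s_n\dashv d_{n+1}\dashv r .$$

A 2-category $\mathbb X$ is *locally stable* if its hom-categories are stable and composition is exact in each variable. Let $\mathrm{Ch}(\mathbb X)\subset\mathrm{Fun}(\mathbb N^{op},\mathbb X)$ be the full sub-2-category where $d^2\simeq0$. Let $\mathrm{Ch}^R(\mathbb X)$ consist of the complexes whose differentials have right adjoints $\delta$, the chain maps commuting with $\delta$, and all 2-morphisms. "Commuting with right adjoints" always means that the mates are invertible.

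For $B\in\mathrm{Ch}^R(\mathbb X)$ put
$$u_n=\mathrm{cof}(d\delta\to 1_{B_n}),\qquad v_n=\mathrm{fib}(1_{B_n}\to\delta d),\qquad v_0=1 .$$
The complex is *spherical* if all $u_n$ and $v_n$ are invertible [CDW1]. Spherical complexes span a full sub-2-category $\mathrm{Ch}^{sph}(\mathbb X)\subset\mathrm{Ch}^R(\mathbb X)$.

The *normalized complex* of $X$ has terms $C_nX=\bigcap_{i<n}\ker d_i$ and differential $d=d_n$.

### 1.2 The best previous results

- Dyckerhoff [Dy] proved that $C$ identifies 2-simplicial stable categories with complexes.
- Heine [H1] proved that it identifies 2-duplicial stable categories with $\mathrm{Ch}^R(\mathrm{St})$, categorifying a theorem of Dwyer and Kan [DK].
- Heine [H2], building on [DKSS], recently proved that it identifies 2-paracyclic stable categories with spherical complexes. He transported the circle action to spherical complexes and obtained a cyclic correspondence by taking homotopy fixed points. He showed that the generator acts in degree $n$ by $u_n^{n+1}v_n^n[n(n+1)]$.

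These are equivalences of (∞,1)-categories with coefficients in St. They are presented there by localizing strict diagrams.

### 1.3 New results

Let $\mathrm{Fun}^R(\Delta^{op},\mathbb X)$ consist of the 2-simplicial objects whose last faces $d_n:X_n\to X_{n-1}$ have right adjoints, the maps commuting with these adjoints, and all 2-morphisms.

**Theorem A.** *Let $\mathbb X$ be any 2-category.*

1. *Restriction $\mathrm{Fun}(\Xi^{op},\mathbb X)\to\mathrm{Fun}^R(\Delta^{op},\mathbb X)$ is an equivalence of 2-categories.*
2. *Restriction identifies $\mathrm{Fun}(\Lambda_\infty^{op},\mathbb X)$ with the full sub-2-category of $\mathrm{Fun}(\Xi^{op},\mathbb X)$ where all $T_n$ are invertible.*

Thus a duplicial or paracyclic structure is always a property of a 2-simplicial object. For example, Waldhausen's $S_\bullet$-construction of any pointed category with finite colimits is 2-duplicial in a unique way: the right adjoint of the last face appends $0$ to a flag.

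Call a locally stable 2-category *admissible* if it satisfies:

- **(K)** If $l\dashv s\dashv l'$ and the counit $ls\to1$ is invertible, then $l$ has a kernel.
- **(L)** Every $g:N\to A$ has a comma object, classifying triples $(x,a,gx\to a)$.

These conditions categorify weak idempotent completeness and direct sums; compare [Wa] and [CDW2]. They hold whenever finite weighted limits exist. Examples are small, idempotent complete or presentable stable categories, their linear versions (including dg categories), and diagrams of any of these.

**Theorem B.** *For admissible $\mathbb X$, the functor $C$ gives equivalences of 2-categories*
$$\mathrm{Fun}(\Delta^{op},\mathbb X)\simeq\mathrm{Ch}(\mathbb X),\quad \mathrm{Fun}(\Xi^{op},\mathbb X)\simeq\mathrm{Ch}^R(\mathbb X),\quad \mathrm{Fun}(\Lambda_\infty^{op},\mathbb X)\simeq\mathrm{Ch}^{sph}(\mathbb X).$$
*For locally stable $\mathbb X$ with a zero object and (K), condition (L) is necessary for the first equivalence.*

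Every $B\in\mathrm{Ch}^R(\mathbb X)$ satisfies the following identities, checked in §4:
$$du\simeq d,\qquad vd\simeq d,\qquad ud\simeq dv[2],\qquad uv\simeq vu. \tag{1}$$
For a sequence $a=(a_1,a_2,\dots)$ of nonnegative integers, they make
$$\tau^a_n=u_n^{a_{n+1}}v_n^{a_n}[2(a_1+\dots+a_n)]\qquad(a_0=0)$$
into a chain endomorphism $\tau^a$. If $B$ is spherical, the $a_k$ may be arbitrary integers.

**Theorem C.** *Let $X$ be a 2-duplicial object in an admissible 2-category.*

1. *The chain map $CM$ is naturally equivalent to $\tau^{(1,2,3,\dots)}$.*
2. *For each $n$, the shift $T_n$ is invertible if and only if $u_k$ and $v_k$ are invertible for all $k\le n$.*

Part 1 extends the degreewise formula of [H2] to non-spherical complexes and lifts it to an equivalence of chain maps.

A circle action contains much more data than its generator. The next theorem determines all of it. Embed St as the complexes concentrated in degree 0. Let $\mathcal G$ be the automorphism group of $\mathrm{Ch}^{sph}(\mathrm{St})$ as a 2-category under St.

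**Theorem D.** *The identity component of $\mathcal G$ is equivalent as a group to $\prod_{k\ge1}S^1$. The loop $a\in\prod_{k\geq 1}\mathbb Z$ is the natural automorphism $\tau^a$. The paracyclic circle action, with all its coherences, is the homomorphism $z\mapsto(z,z^2,z^3,\dots)$.*

Reversing simplices and passing to opposite categories extends the circle action to $O(2)$; see §7.

**Theorem E.** *For $\mathbb X=\mathrm{St}$, the first and third equivalences of Theorem B are $C_2$-equivariant, where $C_2$ acts on complexes by levelwise opposites. Up to equivalence, the $O(2)$-action on spherical complexes is the only extension of this action under St whose circle has weights $1,2,3,\dots$.*

Taking $C_2$-fixed points, real 2-simplicial stable categories are equivalent to complexes of stable categories with duality. The paradihedral ones correspond to spherical complexes with duality.

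More generally, homotopy fixed points for $G\to O(2)$ give a correspondence for each planar crossed simplicial group [DyK], including the dihedral and quaternionic ones. In each case the action on complexes is described intrinsically. The uncategorified analogue is outlined in [DHS].

### 1.4 Sources and foundations

The proofs do not use the correspondences of §1.2, but they borrow several ideas. The filtration in §2 adapts Heine's comparison of nerves [H1, §6.2]. The projector $\pi$ comes from [Dy, H1]. Section 4 categorifies the classical calculation with the Karoubi operator [DK, Ge]. For a single spherical functor, the universal example is studied in [GHM, AG]. A universal property of $\Delta$ itself is proved in [Ab].

We enlarge universes when needed and use the following standard facts; see [Hi] for the enriched category theory.

- **(F1)** The 2-categorical Yoneda lemma holds. Limits and colimits of functors to Cat or St are pointwise. Full subcategories preserved by all 1-morphisms form a subfunctor. Restriction of Cat-valued presheaves along $j:\mathbb A\to\mathbb B$ has a right adjoint 2-functor, given by $(j_*X)(b)=\mathrm{Nat}(\mathbb B(j-,b),X)$.
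- **(F2)** A 1-morphism $f$ has a right adjoint if and only if all functors $\mathbb X(W,f)$ have right adjoints commuting with precomposition. Invertibility of mates is also detected by the functors $\mathbb X(W,-)$.
- **(F3)** St is cocomplete. It has tensors with posets, characterized by $\mathrm{St}(P\otimes\mathcal A,\mathcal E)=\mathrm{Fun}(P,\mathrm{St}(\mathcal A,\mathcal E))$. The category $P\otimes\mathrm{Sp}^{fin}$ is the stable subcategory of $\mathrm{Fun}(P^{op},\mathrm{Sp})$ generated by the representables.

## 2. Proof of Theorem A

First let $\mathbb X=\mathrm{Cat}$, and let $j:\Delta\to\Xi$ be the inclusion. Fix $n$, and for $k\ge0$ put
$$w_k=(k,k+1,\dots,k+n+1)\in\Xi(n+1,n).$$

**Lemma 2.1.** *For a 2-simplicial category $X$, the map $\phi\mapsto(\phi(w_k))_k$ identifies $(j_*X)_n$ with the category of sequences $x_0,x_1,\ldots\in X_{n+1}$ equipped with equivalences $d_0x_k\simeq d_{n+1}x_{k+1}$. The counit sends such a sequence to $d_{n+1}x_0$.*

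*Proof.* The presheaf $\Xi(j-,n)$ is the increasing union of the subfunctors $H^k$ of tuples with last entry at most $k+n$. We have $H^0=\Delta(-,n)$. It therefore suffices to show that
$$\begin{array}{ccc}\Delta(-,n)&\xrightarrow{\ \partial_{n+1}\ }&\Delta(-,n+1)\\ {\scriptstyle t^k}\downarrow&&\downarrow{\scriptstyle w_k}\\ H^k&\longrightarrow&H^{k+1}\end{array}$$
is a pushout in Cat in each degree $m$.

Put $P=H^{k+1}_m$ and $P'=H^k_m$. Let $Q$ and $Q'$ be the posets of tuples with entries in $[k,k+n+1]$ and $[k,k+n]$ respectively. The vertical maps identify the top row with $Q'\subset Q$. Let $A$ be the poset of tuples with $0\le f(0)<k$. Such a tuple has $f(m)\le k+n$, so
$$P\setminus Q=A=P'\setminus Q'.$$

The subposet $A$ is downward closed. Define $L:A\to Q'$ by taking the entrywise maximum with $k$. For $a\in A$ and $q\in Q$ we have $a\le q$ if and only if $La\le q$. Hence $P'$ and $P$ are the cocartesian fibrations over $[1]$ classified by $L:A\to Q'$ and $L:A\to Q$.

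A cocartesian fibration over $[1]$ is the mapping cylinder of its transport functor [GHN]. Thus $P'\simeq(A\times[1])\sqcup_AQ'$ and $P\simeq(A\times[1])\sqcup_AQ$. It follows that $P\simeq P'\sqcup_{Q'}Q$. ∎

Now suppose that each last face $d_m$ of $X$ has a right adjoint $r:X_{m-1}\to X_m$. Since $s_{m-1}\dashv d_m\dashv r$ and $s_{m-1}$ is fully faithful, so is $r$. Take right adjoints in the simplicial identities $d_ms_{i-1}=s_{i-1}d_{m-1}$ for $0<i<m$, and $d_md_i=d_id_{m+1}$ for $0\le i\le m$. We obtain
$$d_mr\simeq1,\qquad d_ir\simeq rd_i\ \ (0<i<m),\qquad s_ir\simeq rs_i\ \ (0\le i<m),\qquad s_mr\simeq rr. \tag{2}$$

For $m\ge1$, call an object of $X_m$ *special* if it lies in the essential image of $r$. Then $d_m$ is an equivalence from the special objects to $X_{m-1}$. A map of 2-simplicial categories commutes with $r$ exactly when it preserves special objects.

An endpoint-preserving map $g:[p]\to[m]$ is a composite of degeneracies and inner faces. By (2), $g^*$ preserves special objects.

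Call $f\in\Xi(m,n)$ *full* if $f(m)=f(0)+n+1$. Let $(RX)_n\subset(j_*X)_n$ be the full subcategory of those $\phi$ that send full tuples to special objects. Postcomposition in $\Xi$ preserves full tuples, by periodicity. So we obtain a 2-functor
$$R:\mathrm{Fun}^R(\Delta^{op},\mathrm{Cat})\to\mathrm{Fun}(\Xi^{op},\mathrm{Cat}).$$

Every full tuple is $w_kg$ with $g$ endpoint-preserving. Hence $\phi$ lies in $(RX)_n$ if and only if every $x_k=\phi(w_k)$ is special. By Lemma 2.1, $(RX)_n$ is then the limit of a tower of equivalences ending in $X_n$. So the counit $j^*RX\to X$ is an equivalence.

If $Y$ is 2-duplicial, then $w_k^*y=rT^ky$ is special. Hence the unit $Y\to j_*j^*Y$ lands in $Rj^*Y$. By the triangle identity, $Y\to Rj^*Y$ is an equivalence. This proves part 1 for Cat.

Next let $i:\Xi\to\Lambda_\infty$ be the inclusion. Filtering by the conditions $f(0)\ge-k$ shows that $\Lambda_\infty(i-,n)$ is the colimit of $\Xi(-,n)\xrightarrow{t}\Xi(-,n)\xrightarrow{t}\cdots$. Therefore
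$$(i_*Y)_n=\lim(\cdots\xrightarrow{T}Y_n\xrightarrow{T}Y_n).$$
The counit is the last projection, which is an equivalence if all $T_n$ are invertible. The triangle identity then shows that the unit is always an equivalence. This proves part 2 for Cat.

For general $\mathbb X$, apply $\mathrm{Fun}(\mathbb X^{op},-)$ to these equivalences and restrict to levelwise representable objects. The three indexing categories have the same objects, so this is the same condition on both sides. By (F2), the resulting sub-2-categories are the stated ones. ∎

## 3. The simplicial and duplicial correspondences

### 3.1 A filtration

The following lemma is standard for recollements.

**Lemma 3.1.** *Let $l\dashv s\dashv l'$ be exact functors with $s:A\to E$ fully faithful. Put $\rho=\mathrm{fib}(1\to sl)$.*

1. *The functor $\rho$ is right adjoint to $\ker l\subset E$. It restricts to an equivalence $\ker l'\to\ker l$.*
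2. *Every $x\in E$ is the pushout $\rho x\sqcup_{sl'\rho x}sl'x$. The functor $x\mapsto(\rho x,\ l'\rho x\to l'x)$ is an equivalence from $E$ to the comma category of $l':\ker l\to A$.*

*Proof.* We have $l\rho=0$, and all maps from $\ker l$ to the image of $s$ vanish. This gives the adjunction. The functor $\lambda=\mathrm{cof}(sl'\to1)$ lands in $\ker l'$. Both $\rho$ and $\lambda$ kill the image of $s$, so $\rho\lambda\simeq\rho$ and $\lambda\rho\simeq\lambda$. Hence they are mutually inverse on the two kernels.

The square in part 2 is a pushout because the induced map of cofibres $sl'slx\to slx$ is invertible. Conversely, for $y\in\ker l$ and a map $l'y\to a$, applying $\rho$ and $l'$ to $y\sqcup_{sl'y}sa$ recovers $y$ and $l'y\to a$. ∎

Let $X$ be a 2-simplicial stable category. For $0\le j\le n$ put $F^j_n=\bigcap_{i<j}\ker d_i\subset X_n$, so that $F_n^0=X_n$ and $F_n^n=C_n$. For $j<n$, the simplicial identities show that $d_j\dashv s_j\dashv d_{j+1}$ restrict to functors between $F^j_n$ and $F^j_{n-1}$. Lemma 3.1 gives
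$$F^{j+1}_n=\ker(d_j:F^j_n\to F^j_{n-1}),\qquad F^j_n\simeq\mathrm{Comma}(d_{j+1}:F^{j+1}_n\to F^j_{n-1}). \tag{3}$$
The comparison functors are built from the 1- and 2-morphisms of $X$ by finite limits. They are therefore 2-natural in $X$. By induction, (3) gives:

**(∗)** A map of 2-simplicial objects is invertible on $X_0,\dots,X_n$ if and only if it is invertible on $C_0,\dots,C_n$.

Put $\rho_j=\mathrm{fib}(1\to s_jd_j)$. Then $\pi=\rho_{n-1}\cdots\rho_0$ is right adjoint to the inclusion $\iota:C_n\to X_n$. For $i<n$ we have $\pi s_i=0$, since its left adjoint $d_i\iota$ vanishes. Moreover, the cofibre of $\iota\pi x\to x$ is an iterated extension of degenerate objects. Hence:

**(∗∗)** Composition with $\pi$ identifies exact functors on $C_n$ with exact functors on $X_n$ that kill the degenerate objects.

The simplicial identities also give
$$d_i\rho_j\simeq\rho_jd_i\quad(i>j+1),\qquad d_{j+1}\rho_j\simeq\mathrm{fib}(d_{j+1}\to d_j), \tag{4}$$
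compatibly with the maps $\rho_j\to1$.

**Lemma 3.2.** *Let $Y\subset X$ be a simplicial subobject consisting of strictly full stable subcategories. Let $x\in X_n$. If $\pi x$ and $d_1x,\dots,d_nx$ lie in $Y$, so does $x$. In particular, $\pi,d_1,\dots,d_n$ are jointly conservative.*

*Proof.* Put $x_j=\rho_{j-1}\cdots\rho_0x$. By (4), $d_{j+1}x_j\simeq\rho_{j-1}\cdots\rho_0d_{j+1}x$ lies in $Y$. By Lemma 3.1,
$$x_j\simeq x_{j+1}\sqcup_{s_jd_{j+1}x_{j+1}}s_jd_{j+1}x_j .$$
Now use descending induction from $x_n=\pi x$. For the last claim take $Y=0$. ∎

### 3.2 Coefficients in St

**Proposition 3.3.** *The functor $C:\mathrm{Fun}(\Delta^{op},\mathrm{St})\to\mathrm{Ch}(\mathrm{St})$ is an equivalence of 2-categories.*

On underlying categories this is Dyckerhoff's theorem. We give a short proof because we need its computation later.

*Proof.* Colimits on both sides are levelwise. The functor $C$ preserves them, since $C_n$ is a natural retract of evaluation at $n$. It is conservative by (∗).

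Let $D^n\mathcal A$ be the complex $\mathcal A=\mathcal A$ in degrees $n$ and $n-1$; for $n=0$ it is $\mathcal A$ in degree 0. It corepresents $B\mapsto\mathrm{St}(\mathcal A,B_n)$. The functor $X\mapsto\mathrm{St}(\mathcal A,C_nX)$ is corepresented by
$$P^n\mathcal A=\mathrm{cof}\Big(\bigoplus_{i<n}\Delta(-,n-1)\otimes\mathcal A\xrightarrow{(\partial_i)}\Delta(-,n)\otimes\mathcal A\Big).$$

By (∗∗), an exact functor $C_mP^n\mathcal A\to\mathcal E$ is a functor $\Delta(m,n)\to\mathrm{St}(\mathcal A,\mathcal E)$ that vanishes on each $f$ which is non-injective or misses some $i<n$. The only remaining maps are $f=\mathrm{id}$ for $m=n$, and $f=\partial_n$ for $m=n-1$.

A diagram on a poset $P$ that vanishes outside one element $f$ is the same as its value at $f$. Indeed, such diagrams are exactly those obtained by right Kan extension from $\{f\}$ to $P_{\ge f}$, followed by left Kan extension to $P$. So the canonical map $D^n\mathcal A\to CP^n\mathcal A$ is an equivalence.

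Thus the left adjoint of $C$ is defined on each $D^n\mathcal A$ and has invertible unit there. The complexes with this property are closed under colimits. The forgetful functor $\mathrm{Ch}(\mathrm{St})\to\prod_n\mathrm{St}$ is conservative, preserves colimits, and has left adjoint $\bigoplus_nD^n$. It is therefore monadic, so the $D^n\mathcal A$ generate under colimits.

Hence $C$ has a fully faithful left adjoint. Being conservative, it is an equivalence on underlying categories. It also preserves cotensors with categories, so it is an equivalence on hom-categories. ∎

**Proposition 3.4.** *The functor $C$ restricts to an equivalence $\mathrm{Fun}^R(\Delta^{op},\mathrm{St})\simeq\mathrm{Ch}^R(\mathrm{St})$.*

*Proof.* If $d_n\dashv r$, then $\delta=\pi r\iota$ is right adjoint to $d$. Taking right adjoints in $d_n\iota=\iota d$ gives
$$\pi r\simeq\delta\pi. \tag{5}$$

Conversely, suppose $CX$ has right adjoints. The last faces of $\mathrm{Ind}\,X$ preserve colimits, so they have right adjoints $r$. Since $\pi$ preserves filtered colimits, $C(\mathrm{Ind}\,X)=\mathrm{Ind}(CX)$. The adjoints $\delta$ of this complex extend those of $CX$.

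We show by induction on $n$ that $r(X_{n-1})\subset X_n$. Let $y\in X_{n-1}$. By (2), (5) and the induction hypothesis, the objects
$$\pi ry\simeq\delta\pi y,\qquad d_iry\simeq rd_iy\ \ (0<i<n),\qquad d_nry\simeq y$$
all lie in $X$. Lemma 3.2 gives $ry\in X_n$. So the two sides have corresponding objects.

Now let $f:X\to Y$ be a map between such objects, with mates $\beta_n:f_nr\to rf_{n-1}$. The map $f$ automatically commutes with the right adjoints of $\iota$ and of each $s_i$. Pasting mates along $d_n\iota=\iota d$ shows that $\pi\beta_n$ is invertible if and only if $Cf$ commutes with $\delta:C_{n-1}\to C_n$. This gives one implication.

For the other, suppose $Cf$ commutes with $\delta$, and argue by induction on $n$. The map $d_n\beta_n$ is invertible because the counits $d_nr\to1$ are. For $0<i<n$, paste mates along $d_ns_{i-1}=s_{i-1}d_{n-1}$. This shows that $d_i\beta_n$ is invertible if $\beta_{n-1}$ is. By Lemma 3.2, $\beta_n$ is invertible. ∎

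### 3.3 General coefficients

Let $\mathbb X$ be locally stable. It embeds fully faithfully in $\widehat{\mathbb X}=\mathrm{Fun}(\mathbb X^{op},\mathrm{St})$. Proposition 3.3 gives $\mathrm{Fun}(\Delta^{op},\widehat{\mathbb X})\simeq\mathrm{Ch}(\widehat{\mathbb X})$, and (3) holds in $\widehat{\mathbb X}$.

Suppose all $X_n$ are representable. Then (K) and induction on $j$ show that all $F_n^j$ are representable, and in particular all $C_n$. Conversely, suppose all $C_n$ are representable. Then (L) shows that all $F^j_n$ are representable, by induction on $n$ and descending induction on $j$.

This proves the first equivalence of Theorem B. The second follows from Proposition 3.4, (F2) and Theorem A.

For the necessity of (L), regard $g:N\to A$ as a complex in degrees 1 and 0. If this complex is $CX$, then $X_1$ is a comma object of $g$ by (3).

## 4. Monodromy and the paracyclic correspondence

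We first check (1). The first two identities follow from $d^2=0$. The composite $d\to d\delta d\to d$ is the identity, so the fibre $ud[-1]$ of the second map is the cofibre $dv[1]$ of the first.

For the last identity, note that $\delta^2=0$. Both $uv$ and $vu$ are obtained by totalizing $d\delta\to1\to\delta d$ with some null-homotopy of the composite. That null-homotopy is unique, since $\mathrm{Map}(d\delta,\delta d)\simeq\mathrm{Map}(d^2\delta,d)$ is contractible.

In the rest of this section we compute with objects of stable categories. This loses nothing. Apply the results to $\widehat{\mathbb X}(W,X_\bullet)$, where $W$ is the relevant subobject of $X_n$ and the object is its inclusion. An equivalence of objects then becomes an equivalence of 1-morphisms in $\widehat{\mathbb X}$.

For $0\le j\le n$ put $C^{(j)}_n=\bigcap_{i\ne j}\ker d_i\subset X_n$. Thus $C_n^{(n)}=C_n$.

**Lemma 4.1.** *Let $X$ be 2-simplicial.*

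1. *The functor $\pi:C^{(0)}_n\to C_n$ is an equivalence.*
2. *If $d_1y=\dots=d_py=0$, then $d_p\rho_{p-1}\cdots\rho_0y\simeq d_0y[-p]$.*

*Proof.* The triple $d_j\dashv s_j\dashv d_{j+1}$ restricts to functors between $\bigcap_{i\ne j,j+1}\ker d_i\subset X_n$ and $C^{(j)}_{n-1}$. By Lemma 3.1, $\rho_j:C_n^{(j)}\to C_n^{(j+1)}$ is an equivalence. This proves part 1.

For part 2 put $y_j=\rho_{j-1}\cdots\rho_0y$. For $j<p$, (4) gives $d_{j+1}y_j=0$, and then $d_{j+1}y_{j+1}\simeq d_jy_j[-1]$. ∎

Now let $X$ be 2-duplicial. With $T$ on the left acting on $X_n$, comparison of tuples gives
$$d_iT=Td_{i+1}\ \ (i<n),\qquad d_nT=d_0,\qquad Ts_0=r,\qquad Ts_i=s_{i-1}T\ \ (0<i<n).$$
Also $d_0r=T$. Hence $T$ maps $C^{(j)}_n$ to $C_n^{(j-1)}$ for $j>0$, and maps $C_n^{(0)}$ to $C_n$.

**Lemma 4.2.** *For $x\in C_n^{(0)}$ we have $Tx\simeq u\pi x[n]$.*

*Proof.* Put $y=rx\in X_{n+1}$ and $z=\rho_{n-1}\cdots\rho_0y$. By (2), $d_1y=\dots=d_ny=0$. So Lemma 4.1 gives $d_nz\simeq Tx[-n]$. By (4), $d_{n+1}z\simeq\pi x$. Since $\pi y=\rho_nz$, (4) also gives a fibre sequence
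$$d\pi rx\longrightarrow\pi x\longrightarrow Tx[-n].$$
The first map, followed by $\pi x\to x$, is the counit of $d_{n+1}\iota\dashv\pi r$. Under (5), the first map is therefore the counit $d\delta\pi x\to\pi x$. Its cofibre is $u\pi x$. ∎

For $n\ge1$ define the *Karoubi operator* on $X_n$ by $\kappa=\mathrm{fib}(T\to rd_nT)$, using the unit of $d_n\dashv r$.

**Lemma 4.3.** *For every $x\in X_n$ we have $\pi\kappa x\simeq vu\pi x[n]$.*

*Proof.* Since $Ts_0=r$, we have $\kappa s_0=0$. For $0<i<n$, both $Ts_i=s_{i-1}T$ and $rd_nTs_i=s_{i-1}rd_0$ are killed by $\pi$. By (∗∗), $\pi\kappa x$ depends only on $\pi x$.

By Lemma 4.1 we may therefore assume $x\in C_n^{(0)}$. Then $c=Tx$ lies in $C_n$. Under (5), $\pi$ takes the unit $c\to rd_nc$ to the unit $c\to\delta dc$. Hence $\pi\kappa x\simeq vTx$, and Lemma 4.2 finishes the proof. ∎

Let $c\in C_n$. For $0\le k\le n$ we have $T^kc\in C_n^{(n-k)}$. If $k<n$, then $d_nT^{k+1}c=d_0T^kc=0$, so $T^{k+1}c\simeq\kappa T^kc$. Applying Lemma 4.3 repeatedly, and Lemma 4.2 for the last step, gives
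$$\pi T^k\iota\simeq(uv[n])^k\quad(0\le k\le n),\qquad C_nM\simeq u^{n+1}v^n[n(n+1)]. \tag{6}$$

*Proof of Theorem C(2).* The shift $T_n$ is invertible if and only if $M$ is invertible on $X_n$. For $k\le n$, the object $[k]$ is a retract of $[n]$ in $\Delta$. So this holds if and only if $M$ is invertible on $X_0,\dots,X_n$.

By (∗) and (6), this is equivalent to the invertibility of $u_k^{k+1}v_k^k$ for all $k\le n$. Since $u_k$ and $v_k$ commute and $v_0=1$, it is equivalent to the invertibility of each factor. ∎

Together with Theorem A(2) and the duplicial equivalence, this proves the third equivalence of Theorem B.

## 5. The universal example

Let $\mathbb D$ be $\Delta$, $\Xi$ or $\Lambda_\infty$. Put
$$\mathbb P=\mathrm{Fun}(\mathbb D^{op},\mathrm{St}),\qquad\mathbb U=\mathrm{Fun}(\mathbb P,\mathrm{St}).$$
The 2-category $\mathbb U$ is admissible. The identity of $\mathbb P$ corresponds to a functor $E:\mathbb D^{op}\to\mathbb U$, where $E_n$ is evaluation at $n$. Put $B=CE$. Every $X:\mathbb D^{op}\to\mathbb X$ is the restriction of $E$ along $W\mapsto\mathbb X(W,X_\bullet)$.

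Write $\hom$ and $\mathrm{end}$ for mapping spectra in the hom-categories of $\mathbb U$, and $\mathbb S$ for the sphere spectrum. The Yoneda lemma gives $\mathbb U(E_n,E_m)=\mathbb D(m,n)\otimes\mathrm{Sp}^{fin}$. Hence
$$\hom(f^*,g^*)=\mathbb S\ \text{ if } f\le g,\qquad\hom(f^*,g^*)=0\ \text{ otherwise}. \tag{7}$$
Expanding $\rho_{n-1}\cdots\rho_0$ shows that $\iota\pi$ is the total fibre of the cube
$$\epsilon\mapsto g_\epsilon^*,\qquad g_\epsilon=(\epsilon_0,\,1+\epsilon_1,\dots,\,n-1+\epsilon_{n-1},\,n),\qquad\epsilon\in\{0,1\}^n .$$
The adjunction $\iota\dashv\pi$ gives $\hom(G,H\iota)\simeq\hom(G\pi,H)$.

**Lemma 5.1.** *The unit $\mathbb S\to\mathrm{end}(G)$ is an equivalence for $G=1_{B_n}$, for $G=d$, and, if $\mathbb D\ne\Delta$, for $G=Md$. If $f\in\mathbb D(n-1,n)$ and $f\ne\partial_n$, then $\hom(d_n\iota,f^*\iota)=0$.*

*Proof.* In the three cases $\iota G=f^*\iota$, with $f=\mathrm{id}$, $f=\partial_n$ or $f=t^{n+1}\partial_n$. So $\mathrm{end}(G)=\hom(f^*\iota\pi,f^*)$. This is the total cofibre of the cube $\hom((g_\epsilon f)^*,f^*)$. For $\epsilon\ne0$ we have $g_\epsilon f>f$. By (7), only the vertex $\hom(f^*,f^*)=\mathbb S$ survives.

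Similarly, $\hom(d_n\iota,f^*\iota)$ is the total cofibre of a cube whose value at $\epsilon$ is $\mathbb S$ if $i+\epsilon_i\le f(i)$ for all $i<n$, and $0$ otherwise. If some $f(i)<i$, the cube is zero. If some $f(i)>i$, its edges in direction $i$ are equivalences. ∎

The category $\mathbb N^{op}$ is free on a graph. So the category of chain endomorphisms of $B$ is
$$\mathrm{End}(B)=\mathbb U(B_0,B_0)\times_{\mathbb U(B_1,B_0)}\mathbb U(B_1,B_1)\times_{\mathbb U(B_2,B_1)}\cdots. \tag{8}$$

**Lemma 5.2.** *Let $\Phi,\Psi\in\mathrm{End}(B)$, where $\Phi$ is invertible or $\Phi=CM$. If $\Phi_n\simeq\Psi_n$ for all $n$, then $\Phi\simeq\Psi$.*

*Proof.* Choose equivalences $\alpha_n:\Phi_n\to\Psi_n$. By (8), it suffices that for each $n\ge1$ the two resulting equivalences $d\Phi_n\to\Psi_{n-1}d$ be homotopic. They differ by an automorphism of $\Phi_{n-1}d$. By Lemma 5.1, this automorphism is $\pm1$. For $n=1,2,\dots$ in turn, replace $\alpha_n$ by $-\alpha_n$ if necessary. ∎

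*Proof of Theorem C(1).* Take $\mathbb D=\Xi$. By (6), $CM$ and $\tau^{(1,2,3,\dots)}$ have equivalent components. By Lemma 5.2 they are equivalent on the universal complex $B$. Restriction gives the natural equivalence for every $X$. ∎

## 6. Proof of Theorem D

Let $\mathbb D=\Lambda_\infty$, so that $B$ is spherical. Write $l\in\mathbb Z$ as $q(n+1)+k$ with $0\le k\le n$. Then (6) shows that on $B_n$
$$\pi T^l\iota\ \text{ is a shift of }\ u^lv^{qn+k}. \tag{9}$$
For $n\ge1$ and $k\in\mathbb Z$ put $h_k=\delta dv^k\in\mathbb U(B_n,B_n)$. By (1) there are cofibre sequences
$$u^av^{k+1}\to u^av^k\to h_k. \tag{10}$$

**Lemma 6.1.**

1. *For $k\ne l$ we have $\hom(u^kd,u^ld)=0=\hom(dv^k,dv^l)$.*
2. *For $k\ge0$ and all $a$ we have $\hom(h_k,u^a)=0$.*
3. *The stable category $\mathbb U(B_n,B_n)$ is generated by the $u^a$ and, if $n\ge1$, the $h_k$.*

*Proof.* (1) By (9) and $vd\simeq d$, the spectrum $\hom(d,u^ld)$ is a shift of $\hom(d_n\iota,T^ld_n\iota)$. This vanishes for $l\ne0$ by Lemma 5.1. Both claims follow, since $u$ is invertible and $ud\simeq dv[2]$.

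(2) We have $\hom(h_k,u^a)\simeq\hom(\delta d,u^av^{-k})$. This is independent of $a$, because $u$ is invertible and $du\simeq d$. By (9) we can choose $a$ so that $u^av^{-k}$ is a shift of $\pi T^l\iota$ with $l\le0$. Now
$$\hom(\delta d,\pi T^l\iota)\simeq\hom(\iota\pi\, rd_n\,\iota\pi,\ T^l).$$
The source on the right is a finite limit of morphisms $f^*$ with $f\ge(0,\dots,n-1,n+1)$. No such $f$ satisfies $f\le t^l$. Apply (7).

(3) The category is generated by the morphisms $\pi f^*\iota$. Such a morphism vanishes if the tuple $f$ has a repeated entry, or if it misses one of the residues $0,\dots,n-1$ modulo $n+1$. There are two remaining cases.

If $f(n)\le f(0)+n$, then $f=t^l$, and we use (9) and (10). If $f(n)=f(0)+n+1$, then $f^*=rT^ld_n$ for some $l$. In this case $\pi f^*\iota\simeq\delta\pi T^l\iota d$, which is a shift of $h_l$. ∎

**Lemma 6.2.** *Let $G\in\mathbb U(B_n,B_n)$ be invertible. If $n=0$, then $G\simeq u^a[b]$ for some $a,b$. If $n\ge1$ and $dG\simeq d$, then $G\simeq u^a$ for some $a$.*

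*Proof.* Let $\mathcal A$ be the stable subcategory generated by the $u^a$.

*Step 1: $G$ and $G^{-1}$ lie in $\mathcal A$.* For $n=0$ this is Lemma 6.1(3). Let $n\ge1$. For any $H$ we have $\hom(H,h_l)\simeq\hom(dH,dv^l)$. Lemmas 5.1 and 6.1(1), with (10), then give:

- $\hom(u^a,h_l)=0=\hom(G,h_l)$ for $l\ne0$;
- $\hom(h_k,h_l)$ is $\mathbb S$ for $l=k$, is $\mathbb S[-1]$ for $l=k+1$, and is $0$ otherwise.

Together with Lemma 6.1(2), this shows that the generating sequence
$$\dots,\ h_{-2},\ h_{-1},\ \mathcal A,\ h_0,\ h_1,\ \dots$$
has no nonzero maps from right to left. So $G$ has a finite filtration with one piece in $\mathcal A$ and one piece $V_k\otimes h_k$ for each $k$. Here the $V_k$ are finite spectra, almost all zero.

If $k\ge0$ is maximal with $V_k\ne0$, then $\hom(G,h_{k+1})\simeq V_k^\vee[-1]\ne0$. If $k<0$ is minimal with $V_k\ne0$, then $\hom(G,h_k)\simeq V_k^\vee\ne0$. Both are impossible, so $G\in\mathcal A$. The same argument applies to $G^{-1}$.

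*Step 2: $G$ is a shift of some $u^a$.* In this step $d$ denotes $B_{n+1}\to B_n$. Apply $\hom(-,1)$ to $u^ad\delta\to u^a\to u^{a+1}$. This gives a fibre sequence
$$\hom(u^{a+1},1)\to\hom(u^a,1)\to\hom(u^ad,d).$$
For $a=0$ the second map is an equivalence, by Lemma 5.1. For $a>0$ its target is zero. Hence $\hom(u^a,u^b)=0$ for $a>b$, while $\mathrm{end}(u^a)=\mathbb S$.

So $G$ and $G^{-1}$ have finite filtrations with pieces $W_a\otimes u^a$ and $W'_b\otimes u^b$, for finite spectra $W_a$ and $W_b'$. After composing with $d$, the induced filtration of $GG^{-1}$ splits by Lemma 6.1(1). Indeed, $Gd\simeq\bigoplus_aW_a\otimes u^ad$, likewise for $G^{-1}d$, and $u^bd\simeq dv^b[2b]$. Thus
$$d\simeq GG^{-1}d\simeq\bigoplus_{a,b}W_a\otimes W'_b\otimes u^{a+b}d .$$
It follows that $(\bigoplus W_a)\otimes(\bigoplus W_b')\simeq\mathbb S$. An invertible spectrum is a sphere, and a sphere is indecomposable. So exactly one $W_a$ is nonzero, and $G\simeq u^a[b]$.

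Finally, if $n\ge1$, then $dG\simeq d$ gives $d[b]\simeq d$. Since $\mathrm{end}(d)=\mathbb S$, this forces $b=0$. ∎

*Proof of Theorem D.* Let $c:\mathrm{St}\to\mathbb P$ be the constant functor. Under Theorem B it is the fully faithful inclusion of the complexes in degree 0. So $\mathrm{End}(c)=\mathrm{End}(\mathrm{id}_{\mathrm{St}})=\mathrm{Sp}^{fin}$ by the Yoneda lemma.

Theorem B for $\mathbb U$ gives $\mathrm{Aut}(\mathrm{id}_{\mathbb P})=\mathrm{Aut}(E)\simeq\mathrm{Aut}(B)$. Therefore
$$\Omega\mathcal G\simeq\mathrm{fib}\big(\mathrm{Aut}(B)\to\mathrm{Aut}(c)\big).$$
By (8) and Lemma 5.1, $\mathrm{end}(1_B)$ is the limit of a zigzag of equivalences between copies of $\mathbb S$. So the unital map $\mathrm{end}(1_B)\to\mathrm{end}(1_c)=\mathbb S$ is an equivalence. Hence $\mathrm{Aut}(B)\to\mathrm{Aut}(c)$ is an equivalence on identity components. Thus $\Omega\mathcal G$ is the discrete group
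$$\Gamma=\ker\big(\pi_0\mathrm{Aut}(B)\to\pi_0\mathrm{Aut}(c)\big).$$

By Lemma 5.2, $a\mapsto\tau^a$ is a homomorphism $\prod_{k\ge1}\mathbb Z\to\Gamma$. It is injective: if $a_{n+1}$ is the first nonzero entry of $a$, then $\tau^a_n=u^{a_{n+1}}\not\simeq1$ by Lemma 6.1(1).

For surjectivity let $\Phi\in\Gamma$. Lemma 6.2 gives $\Phi_0\simeq u^{a_1}[b]$, and restriction along $c$ shows $b=0$. Suppose $a_1,\dots,a_n$ have been chosen so that $\Phi$ agrees in degrees below $n$ with $\tau^{a'}$, where $a'=(a_1,\dots,a_n,0,\dots)$. Then $G=(\tau^{a'}_n)^{-1}\Phi_n$ satisfies $dG\simeq d$. By Lemma 6.2, $G\simeq u^{a_{n+1}}$ for some integer $a_{n+1}$. This constructs $a$ with $\Phi_n\simeq\tau_n^a$ for all $n$. Lemma 5.2 gives $\Phi\simeq\tau^a$.

So the identity component of $\mathcal G$ has classifying space $K(\prod\mathbb Z,2)$. This proves the first two assertions.

The circle $B\mathbb Z$ acts on $\Lambda_\infty$ through the central automorphism $(t^{n+1})_n$. The functor $\Lambda_\infty\to *$ is equivariant, so the circle acts on $\mathbb P$ under St. This action is a pointed map $BS^1\to K(\Gamma,2)$. The space of such maps is the discrete set $\Gamma$, via the effect on $\pi_2$. Our action corresponds to $CM$, which is $\tau^{(1,2,3,\dots)}$ by Theorem C. ∎

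## 7. Proof of Theorem E

The group $C_2$ acts on the category of 2-categories by reversing 2-morphisms. For a group $H$ with a map $H\to C_2$, an *action* of $H$ on a 2-category will mean a homotopy fixed point structure for the induced $H$-action. It gives an ordinary $H$-action on the underlying category. For example, $\mathcal A\mapsto\mathcal A^{op}$ is a $C_2$-action on St. Its fixed points are the stable categories with duality.

The involution $f\mapsto(a\mapsto n-f(m-a))$ of $\Lambda_\infty$ reverses 2-morphisms and inverts $t$. It preserves $\Delta$, where it exchanges $d_i$ and $d_{n-i}$. Thus $C_2$ acts on $\Delta$, and $O(2)\simeq B\mathbb Z\rtimes C_2$ acts on $\Lambda_\infty$. Combining these with the action on St gives actions under St on the two functor 2-categories. The $C_2$-fixed points are by definition the *real 2-simplicial* and the *paradihedral* stable categories.

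**Equivariance.** Take $\mathbb D=\Delta$ in §5. By the Yoneda lemma and the proof of Proposition 3.3,
$$\mathbb U(B_n,B_m)=C_mP^n(\mathrm{Sp}^{fin}).$$
For $m=n$ and $m=n-1$ this is $\mathrm{Sp}^{fin}$, generated by $1$ and $d$ respectively. So all functors in the zigzag (8) are equivalences, and $\mathrm{End}(B)\to\mathrm{End}(c)$ is an equivalence.

As in §6, it follows that the space of equivalences $\mathbb P\to\mathrm{Ch}(\mathrm{St})$ under St is discrete. The group $C_2$ acts on this space by conjugation. Hence $C$ has a coherent equivariant structure, necessarily unique, as soon as it is equivalent to its conjugate.

The conjugate of $C$ is the complex $(C_n^{(0)},d_0)$. For $x\in C^{(0)}_n$, Lemma 4.1(2) gives $d\pi x\simeq d_0x[-n]$. All faces of $d_0x$ vanish, so $\pi d_0x\simeq d_0x$. By Lemma 4.1, applied in $\mathbb U$, the maps
$$\pi[n(n+1)/2]:C_n^{(0)}\to C_n$$
therefore form a natural equivalence of complexes. It is the identity in degree 0, so it is an equivalence under St. Thus $C$ is equivariant.

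By Theorem A, the 2-paracyclic objects form a sub-2-category of the 2-simplicial ones. The inclusion is $C_2$-equivariant, so the paracyclic equivalence is equivariant too.

**Uniqueness.** An $O(2)$-action on $\mathrm{Ch}^{sph}(\mathrm{St})$ under St is a pointed lift of $BO(2)\to BC_2$ along a fibration with fibre $B\mathcal G$. By Theorem D, this fibre has $\pi_2=\Gamma$ and no higher homotopy groups.

The pair $(BO(2),BC_2)$ is 1-connected, with relative $\pi_2$ equal to $\mathbb Z$. By obstruction theory, two lifts that agree on $BC_2$ are homotopic relative to $BC_2$ if and only if their difference class in
$$H^2(BO(2),BC_2;\Gamma)\cong\mathrm{Hom}_{C_2}(\mathbb Z,\Gamma)$$
vanishes. This class is the difference of their effects on $\pi_2$, that is, the difference of their weights. ∎
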